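\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\bp}{\bar\partial}

\title{A direct proof of local well-posedness for the three dimensional Euler--Poisson equations with physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gu and Lei on the local motion of a self-gravitating gas with a physical vacuum boundary. After one time derivative, the Cauchy invariants turn the Lagrangian equations into a coercive wave system, which is solved by Picard iteration. For $\gamma=2$ we obtain the energy bound of Gu and Lei. For smooth initial enthalpy the proof covers $1<\gamma<4$.
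\end{abstract}

\section{Introduction}
A polytropic gas that is surrounded by vacuum and moves under its own gravity obeys
\begin{subequations}\label{ep}
\begin{align}
\rho_t+\Div(\rho u)&=0&&\text{in }\Omega(t),\\
\rho(u_t+u\cdot\nabla u)+\nabla\rho^\gamma&=\rho\nabla\phi&&\text{in }\Omega(t),\\
-\Delta\phi&=4\pi\rho,\\
(\rho,u)|_{t=0}&=(\rho_0,u_0)&&\text{in }\Omega=\Omega(0).
\end{align}
\end{subequations}
Here $\rho$, $u$ and $\phi$ are the density, the velocity and the potential, and $\gamma>1$. The density is positive in $\Omega(t)$ and zero elsewhere, and $\partial\Omega(t)$ moves with the gas. The boundary $\Gamma=\partial\Omega$, with outward normal $n$, is a \emph{physical vacuum} if
\begin{equation}\label{pv}
-\infty<\frac{\partial\rho_0^{\gamma-1}}{\partial n}<0\quad\text{on }\Gamma .
\end{equation}

Under \eqref{pv} the hyperbolic system degenerates at the boundary. In the absence of gravity, local solutions in three dimensions were constructed by Coutand and Shkoller \cite{CS} and by Jang and Masmoudi \cite{JM}. Gu and Lei \cite{GL} extended the method of \cite{CS} to \eqref{ep} for $1<\gamma<3$. They add an artificial viscosity and solve the viscous problem through a degenerate heat equation and a div--curl system with a mollified boundary condition. They then remove the viscosity by curl, energy and Hodge estimates.

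We prove their theorem without these steps. As in \cite{GL}, the reference domain is $\Omega=\mathbb T^2\times(0,1)$. The energies $E$ and $E_N$, and the meaning of $E(0)<\infty$, are given in Section \ref{energies}. We put $\alpha=1/(\gamma-1)$.

\begin{theorem}[Local well-posedness]\label{main}
Let $\rho_0$ be positive in $\Omega$, vanish on $\Gamma$ and satisfy \eqref{pv}.

\noindent{\rm(a)} Let $\gamma=2$ and $E(0)\le M_0<\infty$. For some $T>0$ there is a unique solution of \eqref{lag}, and hence of \eqref{ep}, with
$\sup_{[0,T]}E\le2M_0$.

\noindent{\rm(b)} Let $1<\gamma<4$ and $\rho_0^{\gamma-1}\in C^\infty(\bar\Omega)$. Let $N$ be an integer with $\alpha+4<N<3\alpha+4$, for example $N=\lfloor\alpha\rfloor+5$, and let $E_N(0)<\infty$. For some $T>0$ there is a unique solution with
$\sup_{[0,T]}E_N\le2M_0$. Here $M_0=P(E_N(0))$, and the polynomial $P$ depends only on $\gamma$, $N$ and $\rho_0$.
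\end{theorem}

The energy $E$ is the one in \cite{GL}, where it is written down for $\gamma=2$. For other exponents that paper takes $\rho_0^{\gamma-1}$ smooth and does not specify an energy. One cannot simply keep $E$. It contains $\|v_t\|_{H^3}$, where $v$ is the Lagrangian velocity, while
$\Div v_t(0)=-(1+\alpha)\Delta\rho_0^{\gamma-1}-4\pi\rho_0$
is not in $H^2$ if $5/3\le\gamma<3$ and $\gamma\ne2$. In (b) we therefore use the energy $E_N$ of \cite{JM}, which is finite for every smooth $u_0$.

The proof has three steps. First, the linearized pressure is coercive except for a term containing the vorticity. We replace the vorticity by the value that Cauchy's formula assigns to it. This gives a coercive wave system for $v$, and a short energy identity shows that its solutions solve the original problem.

Second, one kernel estimate shows that tangential derivatives of the gravitational force obey the same H\"older inequalities as derivatives of a local function of the deformation tensor. Its normal derivative is given by an algebraic formula.

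Last, we iterate. Contraction and uniqueness come from the same lowest order estimate, so all that remains is to bound the iterates. For $\gamma=2$ this is done with time derivatives and an elliptic operator whose coefficients are frozen at $t=0$. For general $\gamma$ it is done with a Galerkin scheme in polynomials of $x_3$.

Several ingredients come from earlier work. The splitting of the linearized pressure into gradient, divergence and curl is that of \cite{JM}. So is the rule that each normal derivative raises the weight by one. Time derivatives and elliptic estimates were brought to the vacuum problem in \cite{CLS}, and the higher order Hardy inequality in \cite{CS}. Their use inside a contraction argument follows the treatment of elastodynamics by Dafermos and Hrusa \cite{DH}. Tangential differentiation under the gravitational kernel is taken from \cite{GL}. The recovery of normal derivatives of the force from its divergence and curl is due to Had\v zi\'c and Jang \cite{HJ}, who also adapt \cite{JM} to \eqref{ep} on a ball for a restricted set of exponents.

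Among related results, Luo, Xin and Zeng \cite{LXZ} prove existence in spherical symmetry and a general uniqueness theorem for $1<\gamma\le2$. Ifrim and Tataru \cite{IT}, and Liu and Luo \cite{LL}, give low regularity Eulerian theories without gravity. For relativistic liquids, Oliynyk \cite{Ol} uses a wave formulation that also avoids div--curl estimates. We use none of these theorems.

Sections \ref{s2} and \ref{s3} contain the Lagrangian formulation and the basic linear estimate. Section \ref{s4} treats the potential force, and Section \ref{s5} sets up the iteration. Parts (a) and (b) are proved in Sections \ref{s6} and \ref{s7}.

\section{Lagrangian formulation}\label{s2}
\subsection{The system on the reference domain}
Let $\eta$ be the flow map and $e$ the identity map, so that $\eta-e$ is periodic. Set
\[
v=\eta_t,\quad F=D\eta,\quad J=\det F,\quad d=x_3(1-x_3),\quad w=\rho_0^{\gamma-1}=dq .
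\]
In both parts of the theorem $q$ is Lipschitz and positive on $\bar\Omega$. For a matrix field $\Sigma$ with columns $\Sigma^k$ define
\[
\cD\Sigma=w^{-\alpha}\partial_k(w^{1+\alpha}\Sigma^k).
\]
The Lagrangian density is $\rho_0/J$. By the Piola identity,
$\cD(J^{-1/\alpha}F^{-T})=(1+\alpha)F^{-T}D(wJ^{-1/\alpha})$. Thus \eqref{ep} becomes
\begin{equation}\label{lag}
v_t+\cD(J^{-1/\alpha}F^{-T})=G(\eta),\qquad(\eta,v)|_{t=0}=(e,u_0),
\end{equation}
where $G(\eta)=\nabla\phi\circ\eta$.

\subsection{The potential force}
Let $K$ be the gradient of the even Green function of $-\Delta/4\pi$ on $\mathbb T^2\times\mathbb R$. (As noted in \cite{HJ}, this function should replace $1/|z|$ in the periodic setting.) On bounded sets $|D^rK(z)|\le C_r|z|^{-2-r}$. With $\delta U=U(x)-U(y)$ we have
\begin{equation}\label{G}
G(\eta)(x)=\int_\Omega K(\delta\eta)\rho_0(y)\,dy .
\end{equation}

\subsection{The higher-order energies}\label{energies}
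Write $\bp=(\partial_1,\partial_2)$ and $\curl_\eta v=(\curl u)\circ\eta$. For $\gamma=2$,
\begin{align*}
E={}&\sum_{s=0}^4\Big(\|\partial_t^{2s}\eta\|_{H^{4-s}}^2+\|\rho_0\partial_t^{2s}\bp^{4-s}D\eta\|_{L^2}^2+\|\sqrt{\rho_0}\,\partial_t^{2s}\bp^{4-s}v\|_{L^2}^2\Big)\\
&+\sum_{s=0}^3\|\rho_0\partial_t^{2s}J^{-2}\|_{H^{4-s}}^2+\|\curl_\eta v\|_{H^3}^2+\|\rho_0\bp^4\curl_\eta v\|_{L^2}^2 .
\end{align*}
In $E(0)$ the functions $\eta_j=\partial_t^j\eta(0)$ are computed recursively from the equation; the recursion is \eqref{jets} below. For its products to be defined, the condition $E(0)<\infty$ is understood to include
\begin{equation}\label{odd}
\eta_{2s+1}\in H^{3-s}\quad(0\le s\le3),\qquad\rho_0D\eta_7\in L^2 .
\end{equation}
This loses nothing. If $E$ is bounded along a solution, then $\partial_t^{2s}\eta$ and $\partial_t^{2s+2}\eta$ are bounded in $H^{3-s}$, and $\rho_0\partial_t^6D\eta$ and $\rho_0\partial_t^8D\eta$ are bounded in $L^2$. Hence \eqref{odd} is necessary for the conclusion of Theorem \ref{main}(a).

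For general $\gamma$, put
\[
\|f\|_{X^k_\beta}^2=\sum_{|a|\le k}\int_\Omega d^{\beta+a_3}|\partial^af|^2dx,\qquad
E_N=\|v\|_{X^N_\alpha}^2+\|F\|_{X^N_{1+\alpha}}^2+\|\curl_\eta v\|_{X^N_{1+\alpha}}^2 .
\]

\section{Notation and preliminaries}\label{s3}
\subsection{Weighted spaces}
Let $\nu=d^{1+\alpha}dx$, and let $|f|_p$ be the norm of $L^p(\nu)$. Set
\[
H=L^2(\rho_0\,dx),\qquad V=\{U:\ U,DU\in L^2(\nu)\}.
\]
Hardy's inequality reads
\[
\int_\Omega d^\beta|f|^2\le C\int_\Omega d^{\beta+2}(|f|^2+|\partial_3f|^2),\qquad\beta>-1 .
\]
It gives $V\subset L^2(d^{\alpha-1}dx)\subset H$. Identifying $H$ with its dual, we obtain $L^2(\nu)\subset V'$. The operator $\cD$ maps $L^2(\nu)$ to $V'$ by
$\langle\cD\Sigma,U\rangle=-\int w^{1+\alpha}\Sigma:DU$.
Test functions are dense in $V$, so this agrees with the distributional definition and no boundary condition is involved.

We write $C_tX$ for $C([0,T];X)$, and similarly $L^p_tX$. The radius of the set in which we iterate is called $M$. Constants $C$ may depend on $\gamma$, $N$ and $\rho_0$, and in Section \ref{s6} on $u_0$, but never on $M$ or $T\le1$. Constants $C_M$ may depend on $M$ and on all the data.

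\subsection{A linear wave system}
Let $A(t,x)$ be a bounded, symmetric, uniformly positive linear map on matrices, with $|A_t|\le L$. For $0\le\lambda\le8$ and $R\in L^1_tV'$ consider
\begin{equation}\label{wave}
U_{ttt}=\cD(A\,DU_t+\lambda A_tDU)+R,
\end{equation}
where $A\,DU_t$ means $\partial_t(A\,DU)-A_tDU$. Put $\mathcal N=\|U\|_V+\|U_t\|_H+\|U_{tt}\|_{V'}$.

\begin{lemma}\label{lw}
Every solution with $U,U_t\in L^\infty_tV$ and $U_{tt}\in L^\infty_tV'$ satisfies
\begin{equation}\label{west}
\mathcal N(t)\le C\exp(C(1+L)t)\Big(\mathcal N(0)+\int_0^t\|R\|_{V'}\Big).
\end{equation}
If $A\in C^1_tL^\infty$, then for all data in $V\times H\times V'$ there is a unique solution with $(U,U_t,U_{tt})\in C_t(V\times H\times V')$, and it satisfies \eqref{west}.
\end{lemma}
\begin{proof}
Let $S=U_{tt}-\cD(A\,DU)$. Equation \eqref{wave} says that $S_t=(\lambda-1)\cD(A_tDU)+R$. Moreover
\[
\frac d{dt}\Big(\|U_t\|_H^2+\int w^{1+\alpha}A\,DU:DU-2\langle S,U\rangle\Big)=\int w^{1+\alpha}A_tDU:DU-2\langle S_t,U\rangle .
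\]
Gronwall's inequality gives \eqref{west}.

Now let $A\in C^1_tL^\infty$. For a given $S\in L^2_tH$ and data in $V\times H$, the equation $U_{tt}-\cD(A\,DU)=S$ has a unique solution in $C_tV\cap C^1_tH$, and it obeys the energy identity \cite[Ch.~3, \S8]{LM}. The identity above extends this to $S\in W^{1,1}_tV'$ by density. The dependence of $S$ on $U$ is of Volterra type and is handled by successive approximation.
\end{proof}

\section{The estimates for $G$}\label{s4}
Call $\eta$ \emph{admissible} if $F\in C^{1/2}(\bar\Omega)$ and $|F-I|\le1/10$ in operator norm. Such a map is an embedding, and $|\delta\eta|\approx|x-y|$. Define
\[
\cT_r[h;U_1,\dots,U_r](x)=\int_\Omega D^rK(\delta\eta)[\delta U_1,\dots,\delta U_r]\,(d^\alpha h)(y)\,dy .
\]
The $r$th derivative of the map $\eta\mapsto G(\eta)$ is $G^{(r)}[U_1,\dots,U_r]=\cT_r[q^\alpha;U_1,\dots,U_r]$.

\begin{lemma}\label{lg}
Let $\eta$ be admissible.

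\noindent{\rm(i)} If $\sum_{i=0}^r1/p_i\le1/2$, then $|\cT_r[h;U_1,\dots,U_r]|_2\le C|h|_{p_0}\prod_i|DU_i|_{p_i}$.

\noindent{\rm(ii)} For $0\le\beta\le2\alpha$, the operator $G'$ is bounded on $L^2(d^\beta dx)$, with a bound depending on $\|F\|_{C^{1/2}}$.

\noindent{\rm(iii)} There are smooth functions $\cL$ and $\ell$ such that
\begin{equation}\label{normal}
\partial_3G=\cL(F)\bp G+\ell(F)\rho_0 .
\end{equation}
\end{lemma}
\begin{proof}
(i) Put $y=x+z$ and $Q_i=\int_0^1|DU_i(x+\theta z)|\,d\theta$, so that $|\delta U_i|\le|z|Q_i$. By Cauchy--Schwarz,
\[
|\cT_r(x)|^2\le C\int\frac{d(y)^{\alpha-1}}{|z|^2}\,dz\ \int\frac{d(y)^{1+\alpha}}{|z|^2}|h(y)|^2\prod_iQ_i^2\,dz .
\]
The first integral is at most $C\int_0^1(1+|\log|x_3-y_3||)\,d^{\alpha-1}dy_3\le C$.

Multiply by $d(x)^{1+\alpha}$ and integrate in $x$ with $z$ fixed. The weight is at most $m=\min\{d(x),d(y)\}^{1+\alpha}$. Since $d$ is concave, $m\le d(x+\theta z)^{1+\alpha}$, and so $\|Q_i\|_{L^p(m\,dx)}\le|DU_i|_p$. Now apply H\"older's inequality in $x$ and integrate $|z|^{-2}$.

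(ii) Let $\rho=(\rho_0/J)\circ\eta^{-1}$, extended by zero, and $\tilde U=U\circ\eta^{-1}$. Then
\[
(G'U)\circ\eta^{-1}=(DK*\rho)\tilde U-DK*(\rho\tilde U),
\]
where $DK$ is the distributional derivative; its Dirac parts cancel. The function $DK*\rho$ is bounded because $\rho$ is H\"older continuous. Convolution with $DK$ is bounded on $L^2$ by Plancherel's theorem. Finally $\|\rho_0U\|_{L^2}\le C\|U\|_{L^2(d^\beta dx)}$.

(iii) The matrix $S=DG\,F^{-1}=D^2\phi\circ\eta$ is symmetric and has trace $-4\pi\rho_0/J$. Such a matrix is determined linearly by its trace and by the two vectors $S\partial_i\eta=\partial_iG$, $i=1,2$. Then $\partial_3G=S\partial_3\eta$.
\end{proof}

Translating $x$ and $y$ together shows that $\bp^bG^{(r)}[U_1,\dots,U_r]$ is a sum of terms
\begin{equation}\label{tang}
\cT_m[\bp^{b_0}q^\alpha;\ \bp^{b_1}U_1,\dots,\bp^{b_r}U_r,\ \bp^{b_{r+1}}\eta,\dots,\bp^{b_m}\eta],
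\end{equation}
with $\sum b_i=b$ and $b_i\ne0$ for $i>r$. For rough functions, estimates based on \eqref{tang} or on the chain rule in $t$ are justified by mollifying in $(t,x_1,x_2)$, which increases none of our norms.

Normal derivatives will be estimated as follows. If $\partial_3g=\cL(F)\bp g+f$, then
\begin{equation}\label{ind}
\partial^a\partial_3g=\cL\,\partial^a\bp g+[\partial^a,\cL]\bp g+\partial^af .
\end{equation}
The first term on the right has one normal derivative fewer, and the second has lower order. So \eqref{ind} controls all derivatives of $g$ from the tangential ones, by induction on $|a|$ and, for fixed $|a|$, on $a_3$.

\section{A coercive system and the fixed-point scheme}\label{s5}
\subsection{Eliminating the vorticity}
Let $\omega=Du_0-Du_0^T$, which is bounded in both parts of the theorem. Define
\[
A(F)P=J^{-1/\alpha}\Big(PF^{-1}+\frac1\alpha\tr(PF^{-1})I\Big)F^{-T},\qquad
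B(F)=-J^{-1/\alpha}F^{-T}\omega F^{-1}F^{-T}.
\]
The map $A(F)$ is symmetric and positive, since
\[
A(F)P:P=J^{-1/\alpha}\big(|PF^{-1}|^2+\alpha^{-1}(\tr PF^{-1})^2\big).
\]
With $\eta_2=G(e)-(1+\alpha)Dw$, consider
\begin{equation}\label{red}
v_{tt}=\cD\big(A(F)Dv+B(F)\big)+\partial_tG(\eta),\qquad(\eta,v,v_t)|_{t=0}=(e,u_0,\eta_2).
\end{equation}
Call $\eta$ \emph{regular} if $Dv$ is bounded, $F\in L^\infty_tC^{1/2}$ and $v_t\in L^\infty_tV$.

\begin{lemma}\label{leq}
Let $\eta$ be regular and admissible at each time. If it solves \eqref{lag}, then it solves \eqref{red}, and
\begin{equation}\label{cauchy}
Q-Q^T=F^{-T}\omega F^{-1},\qquad\text{where } Q=Dv\,F^{-1}.
\end{equation}
Conversely, if $\eta$ solves \eqref{red}, and $G(\eta)$ and $\cD(J^{-1/\alpha}F^{-T})$ lie in $L^\infty_tV$, then $\eta$ solves \eqref{lag}.
\end{lemma}
\begin{proof}
Define the two defects
\[
Z=v_t+\cD(J^{-1/\alpha}F^{-T})-G,\qquad Y=Q-Q^T-F^{-T}\omega F^{-1}.
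\]
Both vanish at $t=0$. Since $F^T(v_t-Z)$ is a gradient, the matrix $F^TD(v_t-Z)$ is symmetric. Also $F^TYF=F^TDv-Dv^TF-\omega$. Therefore
\begin{equation}\label{Yeq}
\partial_t(F^TYF)=F^TDZ-DZ^TF .
\end{equation}
From $F_t=QF$ we get
\[
-\partial_t(J^{-1/\alpha}F^{-T})=J^{-1/\alpha}(Q^T+\alpha^{-1}\tr Q\,I)F^{-T}=A(F)Dv+B(F)-J^{-1/\alpha}YF^{-T}.
\]
Hence \eqref{red} is equivalent to
\begin{equation}\label{Zeq}
Z_t=\cD(J^{-1/\alpha}YF^{-T}).
\end{equation}
If $Z=0$, then $Y=0$ by \eqref{Yeq}, and \eqref{Zeq} holds.

Conversely, assume \eqref{Zeq} and pair it with $Z$. Write \eqref{Yeq} as
\[
Y_t=DZ\,F^{-1}-(DZ\,F^{-1})^T-Q^TY-YQ
\]
and multiply it by $\frac12w^{1+\alpha}J^{-1/\alpha}Y$. Because $Y$ is antisymmetric, the terms containing $DZ$ cancel in the sum. Thus
\[
\frac d{dt}\int_\Omega\Big(w^\alpha|Z|^2+\tfrac12w^{1+\alpha}J^{-1/\alpha}|Y|^2\Big)\le C\|Dv\|_{L^\infty}|Y|_2^2,
\]
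and so $Z=0$.
\end{proof}

\subsection{Contraction and uniqueness}
Given $\bar\eta$ with $\bar\eta(0)=e$, put $A=A(\bar F)$, $B=B(\bar F)$ and $\bar G=G(\bar\eta)$. Let $\eta=\Theta(\bar\eta)$ solve the linear problem
\begin{equation}\label{lin}
v_{tt}=\cD(A\,Dv+B)+\bar G_t,\qquad(\eta,v,v_t)|_{t=0}=(e,u_0,\eta_2).
\end{equation}
Write $[U]=\|U\|_V+\|U_t\|_H$.

\begin{lemma}\label{lc}
Let $\eta=\Theta(\bar\eta)$ and $\eta^*=\Theta(\bar\eta^*)$. Suppose that all four maps are admissible and satisfy $\|Dv\|_{L^\infty}+\|F\|_{C^{1/2}}\le L$. Then
\[
[\eta-\eta^*](t)\le C_L\int_0^t[\bar\eta-\bar\eta^*] .
\]
\end{lemma}
\begin{proof}
The difference solves \eqref{wave} with $\lambda=0$, zero data, and
\begin{align*}
R={}&\cD\big((A-A^*)Dv^*+B-B^*\big)+G'(\bar\eta)(\bar v-\bar v^*)\\
&+\int_0^1G''\big(\theta\bar\eta+(1-\theta)\bar\eta^*\big)[\bar\eta-\bar\eta^*,\bar v^*]\,d\theta .
\end{align*}
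Lemma \ref{lg}(i) and (ii) give $\|R\|_{V'}\le C_L[\bar\eta-\bar\eta^*]$. Apply \eqref{west}.
\end{proof}

In Sections \ref{s6} and \ref{s7} we construct a nonempty set $\mathcal C_T(M)$ that $\Theta$ maps into itself for small $T$. It is complete for the metric $\sup_t[\,\cdot\,]$. Its elements satisfy the bound of Lemma \ref{lc} with $L=C_M$, and so $|F-I|\le1/20$ for small $T$. Then $\Theta$ is a contraction for small $T$, and its fixed point solves \eqref{red}.

Uniqueness holds among all regular solutions of \eqref{lag}. Indeed, while such a solution is admissible it is a fixed point of $\Theta$, and it equals ours by Lemma \ref{lc} and Gronwall's inequality. Since ours has $|F-I|\le1/20$, continuity keeps the other solution admissible on all of $[0,T]$.

\section{Proof of Theorem \ref{main} for $\gamma=2$}\label{s6}
In this section $\alpha=1$ and $\nu=d^2dx$.

\subsection{Functional framework}
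For integers $0\le k\le5$, let $\cH^k$ be the space of functions whose derivatives of order at most $k$ lie in $L^2(\nu)$. Hardy's inequality gives $\cH^k\subset H^{k-1}$ for $k\ge1$. Multiplication by $d$ is then an isomorphism of $\cH^k$ onto $H^k\cap H^1_0$. For the inverse, the formula $g/x_3=\int_0^1\partial_3g(x_1,x_2,\theta x_3)\,d\theta$ gives $g/d\in H^{k-1}$, and the Leibniz rule controls the derivatives of order $k$.

It is classical that $[L^2,H^5\cap H^1_0]_{k/5}=H^k\cap H^1_0$ for $k=1,\dots,4$ \cite{Gr,Se}. The spaces $\cH^k$ therefore belong to one Hilbert scale
\[
\cH^s=\operatorname{Dom}(\Lambda^{2s}),\qquad0\le s\le5,
\]
where $\Lambda\ge1$ is self-adjoint on $\cH^0$. We denote the norms by $\|\cdot\|_s$. We have $\cH^1=V$ and, by interpolation, $\cH^{1/2}\subset H$ and $D:\cH^{s+1}\to\cH^s$.

Since $\cH^3\subset H^2\subset L^\infty$ and $H^1\subset L^6$, the Leibniz rule shows that $\cH^3$ is an algebra, stable under composition with smooth functions. The same then holds for $\cH^4$. Multilinear complex interpolation \cite[Theorem 4.4.1]{BL} between the cases $(c_1,c_2)=(0,0),(3,0),(0,3)$ gives
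\begin{equation}\label{prod}
\|fg\|_{3-c_1-c_2}\le C\|f\|_{3-c_1}\|g\|_{3-c_2},\qquad c_i\ge0,\quad c_1+c_2\le3 .
\end{equation}
We say that an element of $\cH^{3-c}$ has \emph{cost} $c$. Costs add under multiplication, and a function of cost $c$ lies in $L^{6/c}(\nu)$. In the same way, $H^{2-c_1}\cdot H^{2-c_2}\subset H^{2-c_1-c_2}$ for $c_1+c_2\le2$.

The deformation tensor and the vorticity will lie in
\[
\cY=\{f\in H^3:\ \bp^4f\in L^2(\nu)\}\supset\cH^4 .
\]
For $f\in\cY$, the Gagliardo--Nirenberg inequality on $\mathbb T^2$, applied to $\bp f\in L^\infty$ and integrated in $x_3$, gives
\begin{equation}\label{gn}
|\bp^if|_{6/(i-1)}\le C\|f\|_\cY,\qquad1\le i\le4 .
\end{equation}
Hence $\cY$ is also an algebra stable under composition. For $1\le|a|\le3$,
\begin{equation}\label{comm}
\begin{gathered}
\|[\partial^a,f]g\|_{L^2}\le C\|f\|_{H^3}\|g\|_{H^2},\qquad
|[\partial^a,f]g|_2\le C\|f\|_{H^3}\|g\|_{|a|-1},\\
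|[\bp^4,f]g|_2\le C\|f\|_\cY\|g\|_3 .
\end{gathered}
\end{equation}
The first two bounds follow from $H^{3-i}\cdot H^{i-1}\subset L^2$, and the last from \eqref{gn}. The hypothesis $E(0)<\infty$ gives $q\in\cH^4$ and $\omega\in\cY$.

\subsection{Elliptic estimates}
Let $A_0=A(I)$, so that $A_0P=P+(\tr P)I$. For $f\in V'$ and $g\in\cH^0$, the Lax--Milgram lemma gives a unique solution $U=\cR(f,g)\in V$ of
\[
U-\cD(A_0DU+g)=f .
\]

\begin{lemma}\label{le}
We have
\begin{equation}\label{ell}
\|U\|_{s+1}\le C(\|f\|_s+\|g\|_s)\quad(0\le s\le4),\qquad
\|DU\|_\cY\le C(\|f\|_4+\|g\|_\cY).
\end{equation}
For $s=1/2$ one may replace $\|f\|_s$ by $\|f\|_H$. For $s\le3$ the same estimates hold with $A$ in place of $A_0$ if $\|A-A_0\|_3$ is small, and $U$ depends continuously on $A$.
\end{lemma}
\begin{proof}
We first treat integers $s=k$ by induction. Let $1\le k\le4$ and $\sigma=A_0DU+g\in\cH^{k-1}$. The equation reads
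\[
d^{-1}\partial_j(d^2\sigma^j)=f_1+d\,h,\qquad f_1=(U-f)/q\in\cH^k,\quad h=-2\sigma Dq/q\in\cH^{k-1}.
\]

\emph{Tangential derivatives.} Apply $\bp^k$, with the last derivative replaced by a difference quotient, and test against $d\,\bp^kU$. The term with $f_1$ is bounded by $C\|f_1\|_k\|\bp^kU\|_V$, by Hardy's inequality. In the term with $h$, move the difference quotient onto the test function. This bounds $\bp^kDU$ in $\cH^0$, and of the derivatives of order $k$ of $g$ it uses only $\bp^kg$.

\emph{Normal derivatives.} With $h_1=h-\partial_1\sigma^1-\partial_2\sigma^2$ we have
\[
\partial_3(d^2\sigma^3)=d\,f_1+d^2h_1 .
\]
Work on $0<x=x_3<2/3$ and absorb the powers of $1-x$ into the functions; the other boundary is treated in the same way. No constant of integration occurs, since $x^{-2}\notin L^2(x^2dx)$. Therefore
\begin{gather*}
\sigma^3(x)=\int_0^1\theta\,(f_1+xh_1)(\theta x)\,d\theta,\\
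\partial_3\sigma^3(x)=h_1(x)+\int_0^1\theta^2(\partial_3f_1-2h_1)(\theta x)\,d\theta .
\end{gather*}
Dilation by $\theta$ has norm at most $\theta^{-3/2}$ on $L^2(x^\beta dx)$ for $\beta=0$ and $\beta=2$. So, with either weight, $n\ge1$ normal derivatives of $\sigma^3$ are controlled by $n$ of $f_1$ and $n-1$ of $h_1$. Moreover $\sigma^3-g^3=\partial_3U+(\Div U)e_3$ determines $\partial_3U$ from $\sigma^3$, $g$ and $\bp U$. Induction on $n$, with $\beta=2$, now bounds $\partial_3^n\bp^{k-n}DU$ in $\cH^0$.

\emph{The bound in $\cY$.} The case $k=3$ and the tangential step with $k=4$ give $\sigma\in\cH^3$ and $\bp^4DU\in\cH^0$. Hence $\bp^4U\in L^2$, $f_1\in H^3$, $h\in H^2$ and $d\,\bp^3h_1\in L^2$. The first formula for $\sigma^3$ gives $\bp^3\sigma^3\in L^2$, and so $\bp^3DU\in L^2$. The same induction with $\beta=0$ gives $DU\in H^3$.

Real $s$ follow by interpolation, using $[V',V]_{1/2}=H$ for $s=1/2$. The last assertion follows from \eqref{prod} and a Neumann series.
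\end{proof}

\subsection{The potential force}
\begin{lemma}\label{lg2}
Let $\eta$ be admissible with $\|F\|_\cY\le M$. Let $c_i\ge0$ and $c=\sum c_i$. Then
\begin{align}
&\|G\|_4\le C_M,\qquad\|G'U\|_s\le C_M\|U\|_s&&(0\le s\le4),\label{g1}\\
&\|G^{(r)}[U_1,\dots,U_r]\|_{3-c}\le C_M\textstyle\prod_i\|U_i\|_{4-c_i}&&(c\le3),\label{g2}\\
&\|G^{(r)}[U_1,\dots,U_r]\|_{2-c}\le C_M\textstyle\prod_i\|U_i\|_{H^{3-c_i}}&&(c\le2).\label{g3}
\end{align}
\end{lemma}
\begin{proof}
By interpolation it suffices to consider the extreme cases. Those with values in $\cH^0$ are contained in Lemma \ref{lg}. There remain \eqref{g1} in $\cH^4$, and \eqref{g2} and \eqref{g3} with $c=0$.

Apply Lemma \ref{lg}(i) to the terms \eqref{tang}. By \eqref{gn}, a factor $\bp^bF$ or $\bp^bq$ contributes $(|b|-1)_+/6$ to $\sum1/p_i$. A factor $\bp^bDU_i$ contributes $|b|/6$ if $U_i\in\cH^4$, and $|b|/4$ if $U_i\in H^3$. The sum is at most $1/2$ for every term except $G'\bp^4U$, which is covered by Lemma \ref{lg}(ii). This bounds the tangential derivatives.

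Differentiating \eqref{normal} in the directions $U_i$ gives $\partial_3G^{(r)}=\cL(F)\bp G^{(r)}+f$. Each term of $f$ is a smooth function of $F$ times some of the $DU_i$ times either $\rho_0$ or $\bp G^{(r')}$ with $r'<r$. By induction on $r$, the function $f$ lies in $\cH^3$, $\cH^2$ and $\cH^1$ in the three respective cases. Conclude by \eqref{ind} and \eqref{comm}.
\end{proof}

\subsection{The initial data}
Let $\eta_1=u_0$. Differentiating \eqref{red} in time and setting $t=0$ gives
\begin{equation}\label{jets}
\eta_{j+2}=\cD(A_0D\eta_j+g_j)+G'(e)\eta_j+h_j,\qquad j\ge1 .
\end{equation}
Here $g_1=-\omega$ and $h_1=0$. For $j\ge2$, $g_j$ is a sum of products of at least two factors $D\eta_i$, where $\omega$ counts as $D\eta_1$. Likewise $h_j$ is a sum of terms $G^{(r)}(e)[\eta_{i_1},\dots,\eta_{i_r}]$ with $r\ge2$. In each term the indices add up to $j$.

\begin{lemma}\label{ld}
We have $\eta_j\in\cH^{5-j/2}$ for $2\le j\le8$. Also $\eta_1=\eta_1'+\eta_1''$, with $\eta_1'\in\cH^{9/2}$ and $D\eta_1''\in\cY$.
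\end{lemma}
\begin{proof}
By hypothesis $\eta_j\in V$ for $j\le8$, $\eta_9\in H$, and $\eta_i\in H^{3-c_i}$ for $i\le6$, with $c_i=\lceil i/2\rceil-1$. We apply Lemma \ref{le} to
\[
\eta_j=\cR\big(\eta_j-\eta_{j+2}+G'(e)\eta_j+h_j,\ g_j\big)
\]
in three passes. Within a pass, the required regularity of $\eta_{j+2}$ comes from the preceding value of $j$, or at the start from the hypothesis.

First take $j=5,3,1$. For $j\ge3$ every term has $\sum c_i\le(j-3)/2$. The product rule in $H^2$ and \eqref{g3} give $g_j,h_j\in\cH^{(7-j)/2}$, which is also clear for $j=1$. Hence $\eta_j\in\cH^{(9-j)/2}$. Thus $D\eta_i$ has cost $(i-1)/2$ for odd $i$.

Next take $j=6,4,2$. A term containing an even index has $\sum c_i\le(j-4)/2$. A term with only odd indices has cost at most $(j-2)/2$, and we use \eqref{prod} and \eqref{g2} for it. In both cases $g_j,h_j\in\cH^{4-j/2}$. Hence $\eta_j\in\cH^{5-j/2}$.

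Finally take $j=7,5,3$. Every $D\eta_i$ now has cost at most $(i-1)/2$, so $g_j,h_j\in\cH^{4-j/2}$. Starting from $\eta_9\in H$, we get $\eta_j\in\cH^{5-j/2}$. For $j=1$, take $\eta_1''=\cR(0,-\omega)$ and $\eta_1'=\cR(\eta_1-\eta_3+G'(e)\eta_1,0)$.
\end{proof}

In particular $g_8,h_8\in\cH^0$, and \eqref{jets} defines $\eta_{10}\in V'$.

\subsection{Bounds for the iterates}
Put $s_k(j)=\min\{3,(k-j)/2\}$. Let $\mathcal C_T(M)$ consist of all $\bar\eta$ with $\bar\eta(0)=e$, $\partial_t^j\bar\eta(0)=\eta_j$ for $1\le j\le8$, and
\begin{equation}\label{ball}
\|\bar F\|_\cY+\sum_{j=1}^8\|\partial_t^j\bar\eta\|_{1+s_8(j)}+\|\partial_t^9\bar\eta\|_H\le M\qquad\text{for a.e. }t\in[0,T].
\end{equation}
This set is complete, by weak lower semicontinuity and because the $\partial_t^j\bar\eta$, $j\le8$, are uniformly Lipschitz in $H$. It is nonempty for large $M$. Indeed, let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and take
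\[
\bar\eta=e+t\eta_1''+t\chi(t\Lambda)\eta_1'+\sum_{j=2}^8\frac{t^j}{j!}\chi(t\Lambda)\eta_j .
\]
Then \eqref{ball} follows from Lemma \ref{ld}, since $\partial_t^i(t^j\chi(t\Lambda))$ equals $\Lambda^{i-j}$ times a bounded function of $t\Lambda$.

\begin{proposition}\label{pa}
If $M$ is large and $T$ is then small, $\Theta$ maps $\mathcal C_T(M)$ into itself. For $\Theta(\bar\eta)$, each function in \eqref{ball} is continuous in $t$ with values in the indicated space.
\end{proposition}
\begin{proof}
\textbf{Step 1. The coefficients.} The function $\partial_t^j\bar F$ has cost $(j-2)_+/2$. The chain rule, \eqref{prod}, \eqref{g1} and \eqref{g2} give
\begin{gather*}
\|\partial_t^j(A,B,\bar G_t)\|_{s_8(j)}\le C_M\quad(0\le j\le8),\qquad
\|(A,B)\|_\cY+\|\bar G_t\|_4\le C_M .
\end{gather*}
Note that $s_8(j+1)=s_7(j)$, and that the initial values of the lower time derivatives are fixed by the data. Integrating in time and taking $T$ small, we obtain
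\begin{equation}\label{coef}
\|\partial_t^i(A,B)\|_{s_7(i)}+\|\partial_t^j\bar G\|_{s_8(j)}+\|\bar G\|_4\le C\qquad(i\le7,\ j\le8).
\end{equation}
These functions are Lipschitz in time in these norms, and $\|A-A_0\|_3\le C_MT$.

Write $U_j=\partial_t^j\eta$. The time derivatives of \eqref{lin} are
\begin{equation}\label{Ej}
U_{j+2}=\cD\Big(\sum_{i=0}^{j-1}\binom{j-1}i\partial_t^iA\,DU_{j-i}+\partial_t^{j-1}B\Big)+\partial_t^j\bar G .
\end{equation}
We prove the following statement for $k=1,\dots,8$.

\smallskip\noindent
$(P_k)$ \emph{Problem \eqref{lin} has a solution with $U_j\in C_t\cH^{1+s_k(j)}$ for $1\le j\le k$, $U_{k+1}\in C_tH$ and $U_{k+2}\in C_tV'$. These norms are at most $C$, and $U_j(0)=\eta_j$ for $1\le j\le k+2$.}

\smallskip
\textbf{Step 2. The highest time derivative.} Assume $(P_{k-1})$ if $k\ge2$. With $j=k+1$, equation \eqref{Ej} has the form \eqref{wave} for the unknown $U_k$, with $\lambda=k$ and
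\[
R=\cD\Big(\sum_{i=2}^k\binom ki\partial_t^iA\,DU_{k+1-i}+\partial_t^kB\Big)+\partial_t^{k+1}\bar G .
\]
In the sum, the two factors have costs $(i-2)/2$ and $(8-i)/2$. So $\|R\|_{V'}\le C_M$. Let $W$ be the solution given by Lemma \ref{lw} with data $(\eta_k,\eta_{k+1},\eta_{k+2})$. For small $T$ it satisfies $\mathcal N\le C$.

If $k=1$, one integration in time and \eqref{jets} show that $v=W$ solves \eqref{lin}. If $k\ge2$, set $\xi=\eta_{k-1}+\int_0^tW-U_{k-1}$. Integrate the equation for $W$, use \eqref{jets} at $t=0$, and subtract \eqref{Ej} with $j=k$. The result is
\[
\xi_{ttt}=\cD\Big(A\,D\xi_t+(k-1)A_tD\xi-(k-1)\int_0^tA_{tt}D\xi\Big),
\]
with zero data. Since $A_{tt}$ is bounded, \eqref{west} and Gronwall's inequality give $\xi=0$. Thus $U_k=W$.

\textbf{Step 3. The lower time derivatives.} For $j=k-1,\dots,1$, regard \eqref{Ej} as an elliptic equation for $U_j$. Its source $f$ is $U_j-U_{j+2}+\partial_t^j\bar G$, and $g$ consists of the terms with $i\ge1$ together with $\partial_t^{j-1}B$.

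By \eqref{coef} and $(P_{k-1})$, the factors $\partial_t^iA$ and $DU_{j-i}$ have costs $(i-1)/2$ and $(7-k+j-i)/2$. Hence $g$ is bounded by $C$ in $C_t\cH^{s_k(j)}$. So is $f$, except when $j=k-1$; in that case $s_k(j)=1/2$ and $f$ is bounded in $C_tH$. Lemma \ref{le} now proves $(P_k)$.

\textbf{Step 4. The bound in $\cY$.} Let $\zeta=\eta-e$ and $\mathcal VP=\int_0^t(A-A_0)P_t$. Integrating \eqref{lin} in time gives
\begin{equation}\label{volt}
D\zeta=D\cR(f,\ g+\mathcal VD\zeta),\qquad f=\zeta-v_t+\bar G,\quad g=-I+\int_0^tB .
\end{equation}
Let $\mathcal W=C_t\cY\cap C^1_t\cH^3$. For small $T$, the function $f$ is bounded by $C$ in $C_t\cH^4\cap C^1_t\cH^3$, and $g$ is bounded by $C$ in $\mathcal W$. Moreover
\[
\partial^a\mathcal VP=(A-A_0)\partial^aP-\int_0^tA_t\partial^aP+\int_0^t[\partial^a,A]P_t .
\]
By \eqref{comm}, $\mathcal V$ has norm at most $C_MT$ on $\mathcal W$. The same is true on $C^1_t\cH^0$. By Lemma \ref{le}, equation \eqref{volt} therefore has a unique solution $D\zeta$ in each of these spaces, and the two coincide. Hence $\|F\|_{\mathcal W}\le C$.

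All the bounds are independent of $M$, which proves the proposition.
\end{proof}

\subsection{The energy bound}
Let $\eta$ be the fixed point of $\Theta$. It satisfies the hypotheses of Lemma \ref{leq}, so it is a classical solution of \eqref{lag}. Any solution with bounded $E$ is regular, so uniqueness follows from Section \ref{s5}.

We show that $E$ is finite and continuous. The terms with $s\ge1$ are covered by Proposition \ref{pa}, \eqref{prod} and the embeddings $\cH^{k+1}\subset H^k$ and $\cH^{1/2}\subset H$. Since $F\in C_t\cY$, the terms $\|\eta\|_{H^4}$ and $\|\rho_0\bp^4D\eta\|_{L^2}$ are covered too. By \eqref{cauchy}, so are the two vorticity terms.

Next, \eqref{lag} gives $2D(\rho_0/J)=F^T(G-v_t)\in C_tH^3$. Thus $q/J\in C_t\cH^4$, and so $qJ^{-2}=(q/J)^2/q\in C_t\cH^4$. This means that $\rho_0J^{-2}\in C_tH^4$.

It remains to show that $\bp^4v\in C_tH$. Let $\bp^4_h$ be $\bp^4$ with one derivative replaced by a difference quotient. Multiply \eqref{red} by $q$, apply $\bp_h^4$, and divide by $q$. Then $U=\bp_h^4\eta$ solves \eqref{wave} with $\lambda=0$ and
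\[
R=\cD\Big(q^{-2}\big([\bp_h^4,q^2A]Dv+\bp_h^4(q^2B)\big)\Big)+q^{-1}\Big(\bp_h^4(qG_t)-[\bp_h^4,q]v_{tt}\Big).
\]
By \eqref{comm} and Step 1 above, $R$ converges in $L^1_tV'$ as $h\to0$. The data $(0,\bp_h^4u_0,\bp^4_h\eta_2)$ converge in $V\times H\times V'$. By \eqref{west}, $\bp_h^4v$ converges in $C_tH$.

Thus $E$ is continuous. Since $0<E(0)\le M_0$, shrinking $T$ gives $\sup E\le2M_0$. This proves Theorem \ref{main}(a).\qed

\section{The general case}\label{s7}
Now $q$ is smooth and $\alpha+4<N<3\alpha+4$. We write $X^k=X^k_{1+\alpha}$ and $\hat\partial^a=d^{a_3/2}\partial^a$. Let $\mathcal C_T(M)$ be the set of $\bar\eta$ with $\bar\eta(0)=e$ and
\[
\|\bar v\|_{X^N_\alpha}^2+\|\bar F\|_{X^N}^2\le M\qquad\text{for a.e. }t\in[0,T].
\]
It is complete, and it contains the constant map $e$ if $M$ is large.

\subsection{Embedding inequalities}
Let $p_n^\beta$ be the orthonormal Jacobi polynomials for the weight $d^\beta$ on $(0,1)$, with $\beta>0$. We use two classical facts \cite[(4.21.7) and Theorem 7.32.2]{Sz}:
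\[
(p_n^\beta)'=\sqrt{n(n+2\beta+1)}\,p_{n-1}^{\beta+1},\qquad
|p_n^\beta|\le C\big(d+(n+1)^{-2}\big)^{-\beta/2-1/4}.
\]
Expand $f$ in the basis $\exp(2\pi i\xi\cdot(x_1,x_2))\,p_n^\beta(x_3)$, with coefficients $f_{\xi,n}$. The first fact gives
\[
\|f\|_{X^k_\beta}^2\approx\sum(1+|\xi|+n)^{2k}|f_{\xi,n}|^2 .
\]
In particular, smooth functions are dense in $X^k_\beta$.

\begin{lemma}\label{lemb}
If $0\le j=k-|a|\le N-1$ and $\frac1p=\frac12-\frac j{2(N-1)}$, then $|\hat\partial^af|_p\le C\|f\|_{X^k}$.
\end{lemma}
\begin{proof}
We may assume $j\ge1$. We have $\partial^af\in X^j_\beta$ with $\beta=1+\alpha+a_3$. Let $g_i$ be the part of its expansion with $2^i\le1+|\xi|+n<2^{i+1}$. Then $|d^{a_3/2}g_i|_2\le C2^{-ij}\|f\|_{X^k}$.

There are $O(2^{3i})$ such modes, and $d^{a_3/2}|p_n^\beta|\le C(n+1)^{\alpha+3/2}$. Hence
\[
|d^{a_3/2}g_i|_\infty\le C2^{i(\alpha+3)}|d^{a_3/2}g_i|_2 .
\]
The $L^p(\nu)$ norms are thus bounded by $C2^{ij((\alpha+3)/(N-1)-1)}\|f\|_{X^k}$. They are summable because $N-1>\alpha+3$.
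\end{proof}

By H\"older's inequality, $X^{N-1}$ and $X^N$ are algebras of bounded functions, stable under composition with smooth functions, and
\begin{equation}\label{comm2}
|d^{a_3/2}[\partial^a,f]g|_2\le C\|f\|_{X^N}\|g\|_{X^{|a|-1}},\qquad1\le|a|\le N .
\end{equation}
For $f\in X^N$ the functions $\bp f$ and $\sqrt d\,\partial_3f$ are bounded, so $X^N\subset C^{1/2}$. Also $\|Dv\|_{X^{N-1}}\le C\|v\|_{X^N_\alpha}$. Thus the elements of $\mathcal C_T(M)$ satisfy the bound of Lemma \ref{lc}, and $\|A\|_{X^N}+\|B\|_{X^N}+\|A_t\|_{L^\infty}\le C_M$.

\begin{lemma}\label{lg3}
For $\eta\in\mathcal C_T(M)$ and small $T$, $\|G\|_{X^N}+\|G_t\|_{X^N}\le C_M$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lg}(i) to the terms \eqref{tang} for $G$ and for $G_t=G'v$. By Lemma \ref{lemb}, the factors $\bp^bF$ and $\bp^bDv$ contribute $(|b|-1)/(2N-2)$ and $|b|/(2N-2)$ to $\sum1/p_i$. The sum is at most $1/2$, except for the term $G'\bp^Nv$, which Lemma \ref{lg}(ii) bounds in $H$.

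For the normal derivatives, apply \eqref{ind} and \eqref{comm2} to \eqref{normal}, and then to its time derivative. The source terms are of two kinds. The term $\partial_t\cL(F)\,\bp G$ lies in $X^{N-1}$. The others have the form $d^\alpha f$ with $f\in X^{N-1}$, and for these we need $\sqrt d\,\hat\partial^a(d^\alpha f)\in L^2(\nu)$ when $|a|\le N-1$.

This function is dominated by terms $d^{\alpha+(1-i)/2}|\hat\partial^bf|$ with $i+|b|\le N-1$. By Lemma \ref{lemb} it suffices that $d^{\alpha+(1-i)/2}\in L^{2(N-1)/i}(\nu)$, which holds if
\[
2\alpha+1-i+\frac{(2+\alpha)i}{N-1}>0 .
\]
The left side is affine in $i$. It is positive at $i=0$, and at $i=N-1$ it equals $3\alpha+4-N>0$.
\end{proof}

\subsection{Galerkin approximation}
\begin{proposition}\label{pb}
For $\bar\eta\in\mathcal C_T(M)$ and $T$ small depending on $M$, problem \eqref{lin} has a solution with
$\|v\|_{X^N_\alpha}^2+\|F\|_{X^N}^2\le C(1+\|u_0\|_{X^N_\alpha}^2)$.
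\end{proposition}
\begin{proof}
Put $\cD_n\Sigma=d^{-\alpha-n}\partial_k(d^{1+\alpha+n}\Sigma^k)$. After one integration in time, \eqref{lin} becomes
\begin{equation}\label{first}
v_t=\cD_0\Sigma+\alpha d\,\Sigma Dq/q+\bar G,\qquad\Sigma=q\Big(-I+\int_0^t(A\,Dv+B)\Big).
\end{equation}
The operators $\cD_n$ commute with $\bp$, and
\[
\partial_3\cD_n\Sigma=\cD_{n+1}\partial_3\Sigma+d'(\partial_1\Sigma^1+\partial_2\Sigma^2)-2(1+\alpha+n)\Sigma^3 .
\]
Hence, for $|a|\le N$ and $n=a_3$,
\begin{equation}\label{shift}
\partial^a(\cD_0\Sigma+\alpha d\,\Sigma Dq/q)=\cD_n\partial^a\Sigma+R_a,\qquad\|R_a\|_{L^2(d^{\alpha+n}dx)}\le C\|\Sigma\|_{X^N}.
\end{equation}
Together with Hardy's inequality, this also shows that $\cD$ maps $X^N$ into $X^{N-1}_\alpha\subset V$.

Let $\mathcal P_m$ be spanned by the modes with $|\xi|\le m$ and degree at most $m$ in $x_3$. Let $\Pi$ be the orthogonal projection of $L^2(d^\alpha dx)$ onto $\mathcal P_m$. We seek $v(t)\in\mathcal P_m$ with $v(0)=\Pi u_0$, applying $\Pi$ to the right side of the first equation in \eqref{first}. Differentiated in time, this is a linear system of ordinary differential equations, so it is solvable on $[0,T]$.

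The function $(-1)^{|a|}d^{-\alpha}\partial^a(d^{\alpha+n}\partial^av)$ again belongs to $\mathcal P_m$. Testing against it and using \eqref{shift} gives
\[
\frac12\frac d{dt}\int d^{\alpha+n}|\partial^av|^2=-\int d^{1+\alpha+n}\partial^a\Sigma:D\partial^av+\int d^{\alpha+n}(R_a+\partial^a\bar G)\cdot\partial^av .
\]
The integrations by parts hold for smooth $\Sigma$ and $\bar G$, and extend by density. On the other hand, \eqref{comm2} gives
\begin{equation}\label{sig}
(qA)^{-1}\partial^a\Sigma_t=D\partial^av+R_a',\qquad|d^{n/2}R_a'|_2\le C_M(1+\|v\|_{X^N_\alpha}).
\end{equation}
Define
\[
\mathcal E=\sum_{|a|\le N}\int d^{\alpha+a_3}\Big(|\partial^av|^2+d\,(qA)^{-1}\partial^a\Sigma:\partial^a\Sigma\Big)\approx\|v\|_{X^N_\alpha}^2+\|\Sigma\|_{X^N}^2 .
\]
The terms containing $D\partial^av$ cancel in its derivative, and we are left with
\[
\mathcal E'\le C_M(1+\mathcal E)+2\sum_a\int d^{\alpha+a_3}\partial^a\bar G\cdot\partial^av .
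\]

Let $\zeta=\int_0^tv$ and $y^2=1+\sup_{[0,T]}\mathcal E$. Integrating \eqref{sig} by parts in time gives
$\|\zeta\|_{X^N}+\|D\zeta\|_{X^N}\le(C+C_MT)y$.
By Hardy's inequality, the same bound holds for $\partial^a\zeta$ in $L^2(d^{\alpha+a_3-1}dx)$. We now integrate the gravitational term by parts in time, using $\partial^av=\partial_t\partial^a\zeta$. By Lemma \ref{lg3} and $\bar G(0)=G(e)$, its time integral is at most $(C+C_MT)y$. Thus
\[
y^2\le C(1+\|u_0\|_{X^N_\alpha}^2)+C_MTy^2+(C+C_MT)y .
\]
For small $T$ this gives the stated bound, uniformly in $m$. The problem is linear, so a weak-$*$ limit as $m\to\infty$ solves \eqref{first}. The solution is unique by \eqref{west}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}
Take $M=C(1+\|u_0\|_{X^N_\alpha}^2)$ with $C$ large. By Proposition \ref{pb} and Section \ref{s5}, $\Theta$ has a fixed point in $\mathcal C_T(M)$ for small $T$.

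For this fixed point, $G$, $\cD(J^{-1/\alpha}F^{-T})$ and, by \eqref{first}, $v_t$ are bounded in $X^{N-1}_\alpha\subset V$. So Lemma \ref{leq} shows that it solves \eqref{lag}. For the same reason, any solution with bounded $E_N$ is regular while it is admissible, and uniqueness follows from Section \ref{s5}.

Finally, \eqref{cauchy} and the algebra property of $X^N$ bound $\|\curl_\eta v\|_{X^N}$ by $\|\omega\|_{X^N}$ times a polynomial in $M$. Hence $\sup_{[0,T]}E_N\le2P(E_N(0))$.\qed

\end{document}
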